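\documentclass{article}
\usepackage{a4}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{defi}{Definition}[section]
\newtheorem{lem}[defi]{Lemma}
\newtheorem{thm}[defi]{Theorem}
\newtheorem{corol}[defi]{Corollary}
\newtheorem{conj}[defi]{Conjecture}

\newcommand{\ol}{\overline}
\newcommand{\mc}{\mathcal}
\newcommand{\abs}[1]{\lvert #1 \rvert}

\begin{document}

\title{On the threshold $2^d$ for double covers\\ of the ternary cube}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  A \emph{double cover} of $\{0,1,2\}^d$ is a family of proper sub-boxes containing every point exactly twice. Let $f(d)$ be the least size of such a family. Leader, Mili\'cevi\'c and Tan asked whether $f(d) \ge 2^d$. The best asymptotic constructions are obtained by lifting a \emph{skeleton construction}, which in dimension $j$ consists of $S \ge 1$ boxes with two-element sides, counted once, and $c$ further boxes, counted twice. White found $S + c = 2^j + 1$ in his examples, and left open whether this ``wall'' can be broken. We prove that it cannot: always $S + c \ge 2^j + 1$. We also show that equality is attained in every dimension, by constructions which yield $f(d) \le (1 + O(1/\log d)) \cdot 2^d$. So the infimum of the leading constants obtainable by lifting is exactly $1$. For arbitrary double covers we prove $f(d) \ge (12 - o(1)) \cdot 2^d/d$, six times the previous bound, and $f(6) \ge 67$, which decides the first open case of $f(d) \ge 2^d$. For $d \ge 7$ that inequality remains open.
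\end{abstract}

\section{Introduction}
\label{sec:intro}

The subject of this article is the number of proper sub-boxes needed to cover every point of the ternary cube $\{0,1,2\}^d$ exactly twice. Here a product of non-empty subsets of $\{0,1,2\}$ is ``proper'' if none of its sides is the whole set. If every point is to be covered exactly once, then the answer is $2^d$, as shown by Alon, Bohman, Holzman and Kleitman \cite{ABHK}. Their proof counts modulo $2$, and gives nothing for even multiplicities. Leader, Mili\'cevi\'c and Tan \cite{LMT} asked whether $2^d$ boxes are necessary whenever all points are covered equally often. The basic case, singled out in \cite{BLLW} and in Question 4.1 of \cite{PB}, is whether $f(d) \ge 2^d$ holds for the minimal size $f(d)$ of a \emph{double cover} of the ternary cube.

The best asymptotic upper bounds on $f$ are due to White \cite{White}. He starts from a \emph{skeleton construction} of some dimension $j$. It consists of $S \ge 1$ boxes, all of whose sides have two elements, which cover every point twice or not at all, together with a partition of the uncovered points into $c$ boxes. Such a construction gives the recursion $f(j+r) \le S \cdot 2^r + c \cdot f(r)$, and thus, for $c < 2^j$,
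\begin{displaymath}
  \limsup_{d \to \infty} \frac{f(d)}{2^d} \le \gamma := \frac{S}{2^j - c}.
\end{displaymath}
We call $\gamma$ the \emph{lift constant}. A single example with $S + c < 2^j$ would answer the question negatively. However, the examples in \cite{White}, with lift constants $\frac 65, \frac 87, \frac{10}9$ for $j = 3,4,5$, all have $S + c = 2^j + 1$. White calls this phenomenon the ``wall'', and in Section 8 of \cite{White} he poses the problem whether some skeleton construction gets below it. Our main result (Theorem \ref{thm:wall}) settles this problem: every skeleton construction fulfils
\begin{displaymath}
  S + c \ge 2^j + 1.
\end{displaymath}
The inequality is sharp for all $j$, with constructions of lift constant $1 + \frac 1{j+1}$, and from these we obtain (Theorem \ref{thm:upper})
\begin{displaymath}
  f(d) \le \Big(1 + \frac{1 + o(1)}{\log_2 d}\Big) \cdot 2^d.
\end{displaymath}
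Hence if the question has a positive answer, then $f(d) = (1 + o(1)) \cdot 2^d$. We do not decide the question for all $d$. We do decide the first open case, by showing $f(6) \ge 67$ (Theorem \ref{thm:small}), and we improve the general lower bound asymptotically by a factor of $6$ (Theorem \ref{thm:lower}).

\paragraph{Related work}

Computer searches gave $f(3) \le 11$ and $f(4) \le 21$ in \cite{BLLW}, and $f(5) \le 41$ in \cite{PB}. The last bound implies $f(d) \le \frac{41}{32} \cdot 2^d$ for $d \ge 5$, and \cite{PB} asks for a smaller constant. The closest work to ours is \cite{White}. Besides the constants mentioned above it contains $f(6) \le 81$, the lower bound $f(d) \ge 2^{d+1}/(d+1)$, and the bounds $f(4) \ge 19$, $f(5) \ge 33$, $f(6) \ge 60$. The wall is established there for $S \le 4$, under restrictions on the intersection graph of the $S$ boxes, and by exhaustive search for $j = 3$. We use the odd sub-boxes of \cite{ABHK}, and from \cite{White} the idea of evaluating them modulo $4$, the lift (Lemma \ref{lem:lift}), and the crossing lemma together with its summation over all planes (Lemma \ref{lem:cross}, Corollary \ref{cor:cross}). Proofs of all these are included. If points may be covered arbitrarily often, then $2 \cdot (3/2)^d$ boxes suffice (\cite{BJ}; see also \cite{KW}).

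\paragraph{Overview}

Section \ref{sec:prelim} fixes the notation. In Section \ref{sec:levels} we count odd sub-boxes separately for each dimension, which is the tool for all our lower bounds. Section \ref{sec:wall} proves the wall, and bounds the lift constants available in a given dimension. Section \ref{sec:sharp} contains the matching constructions and the upper bound on $f$. Arbitrary double covers are treated in Section \ref{sec:general}. Section \ref{sec:open} lists open problems, and ends with a conjectured extension of the wall.

\section{Preliminaries}
\label{sec:prelim}

Let $T := \{0,1,2\}$. Families are finite multisets, and their members are counted with multiplicity. In sums we identify a set with its indicator function.

\subsection{Boxes and double covers}

A \textbf{side} is either a \textbf{singleton} $\{a\}$ or a \textbf{pair} $\ol{a} := T \setminus \{a\}$, where $a \in T$. A \textbf{box} in $T^d$ is a product of $d$ sides, and so boxes are always proper. For $d = 0$ the only box is the one-point set $T^0$. By $s(B)$ we denote the number of singleton sides of the box $B$; thus $\abs{B} = 2^{d - s(B)}$. If $s(B) = 0$, then $B$ is an \textbf{all-pair box}, and it has the form $A_t := \ol{t_1} \times \dots \times \ol{t_d}$ for some $t \in T^d$. Any two pairs in $T$ intersect, and hence any two all-pair boxes intersect.

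For $t \in T^d$ let $\mc{P}(t)$ be the family of the $2^d$ boxes whose $i$th side is $\{t_i\}$ or $\ol{t_i}$ for each $i$. This is a partition of $T^d$, and it contains $A_t$. A \textbf{double cover} of $T^d$ is a family $\mc{B}$ of boxes with $\sum_{B \in \mc{B}} B = 2$, and $f(d)$ is the minimal size of a double cover. Two copies of $\mc{P}(t)$ show $f(d) \le 2^{d+1}$ for all $d \ge 0$.

\subsection{Skeleton constructions}

\begin{defi}\label{def:skel}
  A \textbf{skeleton construction} of dimension $j \ge 1$ is a pair $(\mc{A}, \mc{M})$, where $\mc{A}$ is a non-empty family of all-pair boxes in $T^j$ and $\mc{M}$ is a family of boxes in $T^j$, the \textbf{masks}, such that
  \begin{equation}\label{eq:skel}
    \sum_{A \in \mc{A}} A + 2 \sum_{M \in \mc{M}} M = 2.
  \end{equation}
  We write $S := \abs{\mc{A}}$ and $c := \abs{\mc{M}}$. The \textbf{excess} is $\delta := S + c - 2^j$. If $c < 2^j$, then the \textbf{lift constant} is
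  \begin{displaymath}
    \gamma := \frac{S}{2^j - c} = 1 + \frac{\delta}{2^j - c}.
  \end{displaymath}
\end{defi}
This is the notion of \cite{White}, except that we permit repetitions in $\mc{A}$. The excluded case $\mc{A} = \emptyset$ is that of a partition.

\begin{lem}[\cite{White}]\label{lem:lift}
  Consider a skeleton construction $(\mc{A}, \mc{M})$ of dimension $j$, a partition $\mc{P}$ of $T^r$ into $2^r$ boxes, and for each mask $M$ a double cover $\mc{C}_M$ of $T^r$. The boxes $A \times P$ for $A \in \mc{A}$, $P \in \mc{P}$, together with the boxes $M \times C$ for $M \in \mc{M}$, $C \in \mc{C}_M$, form a double cover of $T^{j+r}$, called a \textbf{lift}. In particular $f(j+r) \le S \cdot 2^r + c \cdot f(r)$.
\end{lem}
\begin{proof}
  The point $(x,y) \in T^j \times T^r$ is covered $\sum_A A(x) + 2 \sum_M M(x) = 2$ times.
\end{proof}

\section{Odd sub-boxes and their levels}
\label{sec:levels}

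In \cite{ABHK}, and in the modular bound of \cite{White}, all sub-boxes of odd size get the same weight. We keep track of their dimensions, so that different dimensions can get different weights. Only Definition \ref{def:test} and Lemma \ref{lem:count} are needed for the wall; the rest of this section is used in Section \ref{sec:general}.

\begin{defi}\label{def:test}
  A \textbf{test} in $T^d$ is a set $R = R_1 \times \dots \times R_d$, where each $R_i$ is a singleton or equals $T$. Its \textbf{level} is the number of $i$ with $R_i = T$. The number of tests of level $\ell$ is
  \begin{displaymath}
    N_\ell := \binom{d}{\ell} 3^{d - \ell}.
  \end{displaymath}
  A box $B$ \textbf{hits} $R$ if $\abs{B \cap R}$ is odd. For a family $\mc{B}$ of boxes let $h_{\mc{B}}(R)$ be the number of members hitting $R$, and let $H_\ell(\mc{B})$ be the sum of $h_{\mc{B}}(R)$ over all tests of level $\ell$.
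\end{defi}
Remarks:
\begin{enumerate}
\item The size of $B \cap R$ is zero or a power of two. So $B$ hits $R$ iff $\abs{B \cap R} = 1$.
\item The tests of level $0$ are the points. Those of levels $1$ and $2$ are called \textbf{lines} and \textbf{planes}.
\item A test $R$ of level $\ell$ is a copy of $T^\ell$. If $\mc{B}$ is a double cover, then the non-empty sets $B \cap R$ for $B \in \mc{B}$ form a double cover of this copy, the \textbf{trace} of $\mc{B}$ on $R$.
\end{enumerate}

\begin{lem}\label{lem:count}
  A box $B$ in $T^d$ hits exactly $\binom{s(B)}{\ell} 2^{d - s(B)}$ tests of level $\ell$. Thus for every family $\mc{B}$ we have the polynomial identity
  \begin{displaymath}
    \sum_{\ell=0}^d H_\ell(\mc{B})\, x^\ell = 2^d \sum_{B \in \mc{B}} \Big(\frac{1+x}{2}\Big)^{s(B)},
  \end{displaymath}
  and in particular $\sum_\ell H_\ell(\mc{B}) = 2^d \abs{\mc{B}}$.
\end{lem}
\begin{proof}
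  The box hits $R$ iff each side $B_i$ meets $R_i$ in exactly one element. For a singleton $B_i$ this leaves the choices $R_i = B_i$ and $R_i = T$. For a pair $B_i$ it leaves the two singletons contained in $B_i$. So the tests hit by $B$, counted by level, have the generating polynomial $(1+x)^{s(B)} \cdot 2^{d - s(B)}$.
\end{proof}

Every double cover has to contain very small boxes:
\begin{lem}\label{lem:smallboxes}
  Consider a double cover of $T^\ell$, $\ell \ge 1$, with $\alpha$ one-point boxes and $\beta$ two-point boxes. Then $\alpha$ is even, and $3 \alpha + 2 \beta \ge 6$.
\end{lem}
\begin{proof}
  The sizes of the boxes add up to $2 \cdot 3^\ell$, and all sizes other than $1, 2$ are divisible by $4$. Hence $\alpha + 2\beta \equiv 2 \pmod 4$. So $\alpha$ is even, and it remains to show $\beta \ge 3$ in case of $\alpha = 0$.

  In that case $\beta$ is odd. Choose a coordinate $i$ such that an odd number $b$ of two-point boxes have their pair in coordinate $i$, and let $b_a$ of them have the side $\ol{a}$ there. The intersections of the boxes with the test $\{x : x_i = a\}$ have total size $2 \cdot 3^{\ell - 1}$, and so an even number of boxes hit this test. Since $\alpha = 0$, that number is $b - b_a$. Thus $b_0, b_1, b_2$ are all odd, and $\beta \ge 3$.
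\end{proof}

For a double cover $\mc{B}$ of $T^d$ let $a_\ell := H_\ell(\mc{B}) / N_\ell$ be the average number of boxes hitting a test of level $\ell$. We have $a_0 = 2$, and by Lemma \ref{lem:count}
\begin{equation}\label{eq:size}
  2^d \abs{\mc{B}} = \sum_{\ell=0}^d N_\ell\, a_\ell.
\end{equation}

\begin{corol}\label{cor:levels}
  For every double cover of $T^d$ we have:
  \begin{enumerate}
  \item\label{cor:levels1} $(3 - \ell)\, a_\ell + 3 \ell\, a_{\ell - 1} \ge 6$ for $1 \le \ell \le d$.
  \item\label{cor:levels2} $a_\ell \ge \frac{2}{\ell + 1}$ for $2 \le \ell \le d - 1$.
  \end{enumerate}
\end{corol}
\begin{proof}
  Let $R$ be a test of level $\ell$, and let $\alpha, \beta$ refer to the trace on $R$; so $h_{\mc{B}}(R) = \alpha$. There are $3\ell$ tests $R' \subset R$ of level $\ell - 1$, and Lemma \ref{lem:count}, applied to the trace, gives $\sum_{R'} h_{\mc{B}}(R') = \ell \alpha + 2\beta$. Lemma \ref{lem:smallboxes} now reads
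  \begin{displaymath}
    (3 - \ell)\, h_{\mc{B}}(R) + \sum_{R'} h_{\mc{B}}(R') \ge 6.
  \end{displaymath}
  Each test of level $\ell - 1$ lies in the same number of tests of level $\ell$, and so averaging over $R$ yields Part \ref{cor:levels1}. For Part \ref{cor:levels2} use Part \ref{cor:levels1} with $\ell + 1 \ge 3$ in place of $\ell$, where the first summand is at most $0$.
\end{proof}

Corollary \ref{cor:levels} says little about $a_1$, and here we use the crossing lemma of White. Given a double cover, a line is \textbf{pair-only} if no box hits it. The trace on such a line consists of the three pairs, each occurring once.

\begin{lem}[\cite{White}]\label{lem:cross}
  Consider a double cover of $T^2$ with $\alpha$ one-point boxes, and with $r$ and $r'$ pair-only lines in the two directions. Then $r r' \le 2 \alpha$.
\end{lem}
\begin{proof}
  We may assume $r, r' \ge 1$, and that $T \times \{0\}$ and $\{0\} \times T$ are pair-only. Let $w(0) := 0$, $w(1) := 1$, $w(2) := -1$, and give the point $(x,y)$ the weight $w(x) w(y)$. The weights of the boxes add up to twice the weight of $T^2$, which is $0$. A box has weight $\pm 1$ if both its sides are among $\{1\}, \{2\}, \{0,1\}, \{0,2\}$, and it has weight $0$ otherwise.

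  A box of non-zero weight with one singleton and one pair would hit one of the two chosen lines, and so there is none. Exactly two boxes contain $(0,0)$. Their first sides are $\{0,1\}$ and $\{0,2\}$ in some order, and so are their second sides. Hence their weights are equal and add up to $\pm 2$. All other boxes of non-zero weight are one-point boxes, whence $\alpha \ge 2$. Finally, three parallel pair-only lines would force $\alpha = 0$. So $r, r' \le 2$, and $r r' \le 4 \le 2\alpha$.
\end{proof}

\begin{corol}\label{cor:cross}
  Every double cover of $T^d$, $d \ge 2$, fulfils $N_1 a_1 + \frac 23 N_2 a_2 \ge (2d - 3) \cdot 3^{d-1}$.
\end{corol}
\begin{proof}
  Let $q(x)$ be the number of pair-only lines through the point $x$. By Lemma \ref{lem:smallboxes} every line which is not pair-only is hit at least twice, and thus
  \begin{displaymath}
    \sum_x q(x) \ge 3 \Big(N_1 - \frac{N_1 a_1}{2}\Big).
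  \end{displaymath}
  Two lines through a point lie in exactly one common plane. So summing Lemma \ref{lem:cross} over the traces on all planes gives $\sum_x \binom{q(x)}{2} \le 2 N_2 a_2$. For integers $q$ we have $\binom q2 \ge 2q - 3$, because of $(q-2)(q-3) \ge 0$. Therefore $2 N_2 a_2 \ge 6 N_1 - 3 N_1 a_1 - 3^{d+1}$. Now divide by $3$ and use $N_1 = d \cdot 3^{d-1}$.
\end{proof}

\section{Skeleton constructions and the excess}
\label{sec:wall}

We now come to the main theorem. Subsection \ref{sec:surplus} determines on which levels the masks have to hit all tests, and Subsection \ref{sec:proofwall} derives the theorem by using only the even levels. Subsection \ref{sec:constants} refines the argument.

\begin{thm}\label{thm:wall}
  Every skeleton construction of dimension $j$ fulfils $S + c \ge 2^j + 1$. Equality holds iff every test of positive even level is hit by exactly one mask.
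\end{thm}

So lifting never leads from covers of size at least $2^r$ to a cover of size less than $2^{j+r}$:
\begin{corol}\label{cor:nolift}
  Every lift constant is greater than $1$. If in Lemma \ref{lem:lift} each $\mc{C}_M$ has at least $2^r$ members, then the lift has at least $2^{j+r} + 2^r$ members. In particular, a counterexample to $f(d) \ge 2^d$ of least dimension is not a lift.
\end{corol}

\subsection{The surplus of the masks}
\label{sec:surplus}

For the rest of this section fix a skeleton construction $(\mc{A}, \mc{M})$ of dimension $j$. Tests are taken in $T^j$. Let $m_s$ be the number of masks with exactly $s$ singleton sides, and let the \textbf{surplus} at level $\ell$ be
\begin{displaymath}
  e_\ell := \frac{H_\ell(\mc{M}) - N_\ell}{2^j}.
\end{displaymath}

\begin{lem}\label{lem:surplus}
  The numbers $m_s$ and $e_\ell$ have the following properties.
  \begin{enumerate}
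  \item\label{lem:surplus1} $m_0 = 0$.
  \item\label{lem:surplus2} $e_0 = -S/2$.
  \item\label{lem:surplus3} For $\ell \ge 2$ we have $e_\ell \ge 0$, with equality iff every test of level $\ell$ is hit by exactly one mask.
  \item\label{lem:surplus4} As polynomials in $y$,
    \begin{equation}\label{eq:poly}
      \sum_{s=0}^j \Big(m_s - \binom js\Big) y^s = \sum_{\ell=0}^j e_\ell\, (2y - 1)^\ell.
    \end{equation}
  \end{enumerate}
\end{lem}
\begin{proof}
  By \eqref{eq:skel} a mask is disjoint from all members of $\mc{A}$. Since $\mc{A} \ne \emptyset$, and any two all-pair boxes intersect, Part \ref{lem:surplus1} follows.

  Summing \eqref{eq:skel} over all points gives $S \cdot 2^j + 2 H_0(\mc{M}) = 2 N_0$, which is Part \ref{lem:surplus2}.

  For Part \ref{lem:surplus3} sum \eqref{eq:skel} over a test $R$ of level $\ell \ge 2$. Each $A \in \mc{A}$ has $\abs{A \cap R} \in \{0, 2^\ell\}$, and so it contributes a multiple of $4$. Thus
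  \begin{displaymath}
    2 \sum_{M \in \mc{M}} \abs{M \cap R} \equiv 2 \cdot 3^\ell \equiv 2 \pmod 4.
  \end{displaymath}
  Hence the number of masks hitting $R$ is odd, and in particular it is at least $1$.

  For Part \ref{lem:surplus4} put $x = 2y - 1$. Lemma \ref{lem:count} gives $\sum_\ell H_\ell(\mc{M}) x^\ell = 2^j \sum_s m_s y^s$, while $\sum_\ell N_\ell x^\ell = (3 + x)^j = 2^j (1 + y)^j$. Subtract, and divide by $2^j$.
\end{proof}

\subsection{Proof of the wall}
\label{sec:proofwall}

Lemma \ref{lem:surplus} gives no control over $e_1$, since a pair-only line is hit by no mask. However $m_0 = 0$ allows us to eliminate all odd levels at once. Evaluating \eqref{eq:poly} at $y = 1$ and at $y = 0$ we get
\begin{equation}\label{eq:values}
  c - 2^j = \sum_\ell e_\ell, \qquad -1 = \sum_\ell (-1)^\ell e_\ell.
\end{equation}
We add these equations and insert $e_0 = -S/2$. The result is
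\begin{equation}\label{eq:excess}
  \delta = S + c - 2^j = 1 + 2 \sum_{\substack{\ell \ge 2 \\ \ell \text{ even}}} e_\ell.
\end{equation}
Both assertions of Theorem \ref{thm:wall} now follow from Lemma \ref{lem:surplus}, Part \ref{lem:surplus3}. \qed

\medskip\noindent
Remarks:
\begin{enumerate}
\item In combinatorial terms, every mask hits exactly $2^{j-1}$ tests of even level. A member of $\mc{A}$ hits $2^j$ such tests, all of them points, but counts only one half. The number of tests of even level is $\frac 12 (4^j + 2^j) = 2^{j-1} (2^j + 1)$, and this explains the summand $+1$.
\item The partial results in \cite{White} for $S \le 4$ and for special intersection graphs proceed by partitioning $\bigcup \mc{A}$ into at most $S - 1$ boxes. No such partition is needed here.
\end{enumerate}

\subsection{On the best lift constant in a given dimension}
\label{sec:constants}

The next two coefficients of \eqref{eq:poly} limit the speed at which lift constants can approach $1$.

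\begin{thm}\label{thm:constants}
  A skeleton construction of dimension $j$ with $c < 2^j$ has lift constant
  \begin{displaymath}
    \gamma \ge 1 + \frac{3}{(j+2)(j+3)}.
  \end{displaymath}
  For $j = 1, 2, 3, 4, 5$ we have $\gamma \ge \frac 32, \frac 43, \frac 65, \frac 87, \frac{10}9$ respectively.
\end{thm}
\begin{proof}
  The difference of the two equations \eqref{eq:values}, and the coefficients of $y$ and $y^2$ in \eqref{eq:poly}, give
  \begin{align*}
    2^j - c - 1 &= -2 \sum_{\ell \text{ odd}} e_\ell,\\
    m_1 - j &= -2 \sum_\ell (-1)^\ell \ell\, e_\ell,\\
    m_2 - \binom j2 &= 2 \sum_\ell (-1)^\ell \ell (\ell - 1)\, e_\ell.
  \end{align*}
  Let $D := 1 + j + \frac 13 \binom j2 = \frac 16 (j+2)(j+3)$. Adding the first two equations and one third of the last, we obtain
  \begin{displaymath}
    2^j - c + m_1 + \frac{m_2}{3} = D - \frac 23 \sum_{\ell \text{ odd}} (\ell - 1)(\ell - 3)\, e_\ell + \frac 23 \sum_{\ell \text{ even}} \ell (\ell - 4)\, e_\ell.
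  \end{displaymath}
  Here $e_0$ and $e_1$ have the coefficient $0$, and all other $e_\ell$ are non-negative. So
  \begin{equation}\label{eq:D}
    2^j - c \le D + \frac 23 \sum_{\substack{\ell \ge 6 \\ \ell \text{ even}}} \ell (\ell - 4)\, e_\ell.
  \end{equation}
  By \eqref{eq:excess} the right-hand side is at most $D + \frac 13 j^2 (\delta - 1) \le 2 D \delta$. Thus $\gamma = 1 + \delta / (2^j - c) \ge 1 + \frac{1}{2D}$, as claimed. For $j = 1, \dots, 5$ the sum in \eqref{eq:D} is empty. Then $2^j - c \le \lfloor D \rfloor$, which equals $2, 3, 5, 7, 9$ respectively, and we conclude with $\delta \ge 1$.
\end{proof}

The five values are best possible, by Corollary \ref{cor:sharp} below for $j = 1, 2$, and by the examples reported in \cite{White} for $j = 3, 4, 5$.

\section{On the sharpness of the wall}
\label{sec:sharp}

A skeleton construction can be extended by one coordinate without any change in its excess. The idea is to use the three pairs $\ol{0}, \ol{1}, \ol{2}$ in the new coordinate, where $\ol{1}$ and $\ol{2}$ are both given to a single old box.

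\begin{lem}\label{lem:extend}
  If there is a skeleton construction of dimension $j$ with parameters $S$ and $c$, then there is one of dimension $j+1$ with parameters $S + 1$ and $c + 2^j - 1$.
\end{lem}
\begin{proof}
  Given $(\mc{A}, \mc{M})$, choose a member $A_t$ of $\mc{A}$, and let $\mc{A}^-$ be the family of the other members. Define
  \begin{align*}
    \mc{A}' &:= \{A \times \ol{0} : A \in \mc{A}^-\} \cup \{A_t \times \ol{1},\ A_t \times \ol{2}\},\\
    \mc{M}' &:= \{M \times \ol{0} : M \in \mc{M}\} \cup \{P \times \{0\} : P \in \mc{P}(t),\ P \ne A_t\}.
  \end{align*}
  These families have the stated sizes, and $\mc{A}'$ consists of all-pair boxes. We check \eqref{eq:skel} on the three layers $T^j \times \{a\}$. Each $a \in \{1,2\}$ lies in $\ol{0}$ and in exactly one of $\ol{1}, \ol{2}$, and so on these two layers we see exactly $(\mc{A}, \mc{M})$. On the layer $a = 0$ we see two copies of $A_t$ from $\mc{A}'$, and as masks the other members of the partition $\mc{P}(t)$.
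\end{proof}

In dimension $1$ the three pairs, without masks, form a skeleton construction. By induction we get:
\begin{corol}\label{cor:sharp}
  For every $j \ge 1$ there is a skeleton construction of dimension $j$ with $S = j + 2$ and $c = 2^j - j - 1$. It has $S + c = 2^j + 1$, and its lift constant is $1 + \frac{1}{j+1}$.
\end{corol}

Together with Corollary \ref{cor:nolift} this shows that the infimum of all lift constants is $1$, and that it is not attained. Letting $j$ grow with $d$ gives the upper bound on $f$.

\begin{thm}\label{thm:upper}
  For all $d \ge 2$ we have
  \begin{displaymath}
    f(d) \le \Big(1 + \frac{1}{\log_2(d / \ln d)} + \frac 2d\Big) \cdot 2^d.
  \end{displaymath}
\end{thm}
\begin{proof}
  Let $j := \lfloor \log_2 (d / \ln d) \rfloor$; we have $j \ge 1$ because of $d / \ln d > 2$. Put $g(r) := f(r)/2^r$, $\gamma := 1 + \frac 1{j+1}$ and $\theta := 1 - (j+1)/2^j \ge 0$. Lemma \ref{lem:lift} and Corollary \ref{cor:sharp} yield
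  \begin{displaymath}
    g(j + r) - \gamma \le \theta \cdot (g(r) - \gamma)
  \end{displaymath}
  for all $r \ge 0$. We apply this $n := \lfloor d/j \rfloor$ times, starting from $g(d - nj) \le 2$, and get $g(d) \le \gamma + \theta^n$. Now $n (j+1) \ge d - j$ and $2^j \le d / \ln d$, and thus
  \begin{displaymath}
    \theta^n \le \exp\Big(-\frac{d - j}{2^j}\Big) \le \frac{\exp(j/2^j)}{d} \le \frac 2d.
  \end{displaymath}
  The assertion follows with $j + 1 > \log_2 (d / \ln d)$.
\end{proof}

The same upper bound holds for double covers of every product $X_1 \times \dots \times X_d$ with all $\abs{X_i} \ge 3$: choose surjections $X_i \to T$, and take the preimages of the boxes.

\section{On arbitrary double covers}
\label{sec:general}

In an arbitrary double cover, tests of any positive level may be hit by no box, and so the proof of Theorem \ref{thm:wall} does not carry over. What we have instead is Corollary \ref{cor:levels}, by which the hits missing on one level are partly made up for on the level below.

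\begin{thm}\label{thm:lower}
  For all $d \ge 1$ we have $\displaystyle f(d) \ge \frac{12 d}{d^2 + 12 d + 4} \cdot 2^d$.
\end{thm}
\begin{proof}
  Let $\mc{B}$ be a double cover of $T^d$, and put $\pi_\ell := N_\ell / 4^d$. These are the probabilities of the binomial distribution with parameters $d$ and $\frac 14$. So $\sum_\ell \ell \pi_\ell = d/4$ and $3 (\ell + 1) \pi_{\ell + 1} = (d - \ell) \pi_\ell$. By \eqref{eq:size} we have $\abs{\mc{B}} = 2^d \sum_\ell \pi_\ell a_\ell$.

  We multiply the inequality of Corollary \ref{cor:levels}, Part \ref{cor:levels1} by $\ell \pi_\ell$, and sum over $\ell$:
  \begin{displaymath}
    \frac{3d}{2} \le \sum_{\ell=0}^d \big(\ell (3 - \ell) + (\ell + 1)(d - \ell)\big)\, \pi_\ell\, a_\ell.
  \end{displaymath}
  The expression in brackets equals $d + (d+2)\ell - 2\ell^2$, which is at most $d + \frac 18 (d+2)^2 = \frac 18 (d^2 + 12 d + 4)$. Since all $a_\ell$ are non-negative, the assertion follows.
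\end{proof}

In small dimensions the low levels carry most of the weight, and Corollary \ref{cor:cross} gives more.

\begin{thm}\label{thm:small}
  For $d \ge 3$ we have $f(d) \ge L(d) / 2^d$, where
  \begin{displaymath}
    L(d) := (2d + 3) \cdot 3^{d-1} + \frac 29 N_2 + \sum_{\ell = 3}^{d-1} \frac{2 N_\ell}{\ell + 1}.
  \end{displaymath}
  In particular $f(6) \ge 67 > 2^6$.
\end{thm}
\begin{proof}
  We bound the terms of \eqref{eq:size}. First, $N_0 a_0 = 6 \cdot 3^{d-1}$. By Corollary \ref{cor:cross} we have $N_1 a_1 + \frac 23 N_2 a_2 \ge (2d-3) \cdot 3^{d-1}$. Corollary \ref{cor:levels}, Part \ref{cor:levels2} gives $\frac 13 N_2 a_2 \ge \frac 29 N_2$, and $N_\ell a_\ell \ge 2 N_\ell / (\ell + 1)$ for $3 \le \ell \le d-1$. Finally $a_d \ge 0$. For $d = 6$ we get
  \begin{displaymath}
    L(6) = 3645 + 270 + 270 + 54 + 6 = 4245 > 66 \cdot 2^6. \qedhere
  \end{displaymath}
\end{proof}

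The resulting lower bounds on $f(d)$ are as follows.
\begin{center}
  \begin{tabular}{l|rrrrrr}
    $d$ & 3 & 4 & 5 & 6 & 7 & 8\\
    \hline
    $2^d$ & 8 & 16 & 32 & 64 & 128 & 256\\
    lower bound in \cite{White} & 11 & 19 & 33 & 60 & 97 & 164\\
    $\lceil L(d)/2^d \rceil$ & 11 & 20 & 37 & 67 & 121 & 218
  \end{tabular}
\end{center}
Remarks:
\begin{enumerate}
\item In \cite{White} the bound $f(3) \ge 11$ is obtained by integer programming, and the bounds for $d = 4, 5$ depend on it. No computer search is involved above. With \cite{BLLW} we now have $f(4) \in \{20, 21\}$.
\item Section 6 of \cite{White} states a ceiling of $57$ for bounds on $f(6)$ which use only the numbers of boxes of each size. That ceiling applies to the constraints listed there, but not to ours: the size distribution which witnesses it has no one-point box and a single two-point box, and is excluded by Lemma \ref{lem:smallboxes}.
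\end{enumerate}

\section{Conclusion and open problems}
\label{sec:open}

The minimum of $S + c$ over the skeleton constructions of dimension $j$ is $2^j + 1$ (Theorem \ref{thm:wall} and Corollary \ref{cor:sharp}). Lifting therefore reaches $(1 + o(1)) \cdot 2^d$, but cannot produce a first example below $2^d$. The inequality $f(d) \ge 2^d$ is now known for $d \le 6$. The following problems are left open.
\begin{enumerate}
\item Decide whether $f(7) \ge 128$. Theorem \ref{thm:small} uses only pairs of crossing lines, and an analogue of Lemma \ref{lem:cross} for three lines might help.
\item Show that $f(d)/2^d$ is bounded away from $0$.
\item Determine the best lift constant in dimension $j$. By Theorem \ref{thm:constants} and Corollary \ref{cor:sharp} its distance from $1$ lies between $\frac{3}{(j+2)(j+3)}$ and $\frac{1}{j+1}$.
\end{enumerate}

Our proof of the wall depends on the members of $\mc{A}$ having no singleton sides. We know of no example showing that this assumption is needed.
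\begin{conj}\label{con:general}
  If $\mc{A} \ne \emptyset$ and $\mc{M}$ are arbitrary families of boxes in $T^j$ fulfilling \eqref{eq:skel}, then $\abs{\mc{A}} + \abs{\mc{M}} \ge 2^j + 1$.
\end{conj}
The case $\mc{M} = \emptyset$ would give $f(d) \ge 2^d + 1$ for all $d$, and then $f(d) = (1 + o(1)) \cdot 2^d$ by Theorem \ref{thm:upper}.

\end{document}
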